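\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Direct characterizations of screened spaces]{A direct proof of the characterizations of screened Sobolev and Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give short proofs of the theorems of Stevenson and Tice that describe the screened Besov spaces, and with them the screened Sobolev spaces, as sums, as truncated real interpolation spaces, and in frequency space. The sum characterization follows from mollifying once, at the screening radius, and needs no interpolation theory. Mollifying at every smaller radius gives the interpolation characterization. The frequency space characterization then needs only the classical Littlewood--Paley inequality. Each theorem is obtained in its original range of parameters.
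\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

On an unbounded domain a function can have finite Dirichlet energy and still grow at infinity, and the same is then true of its boundary values. For instance, on the strip $\R\times(0,1)$ the function $U(x,y)=(1+x^2)^{1/8}$ has a square integrable gradient, but its trace on $\R\times\{0\}$ lies in no Lebesgue space and has infinite $\dot H^{1/2}(\R)$ seminorm.

Strichartz~\cite{Str} found that the correct trace seminorm is obtained from that of $\dot H^{1/2}(\R)$ by discarding pairs of points that are far apart. Leoni and Tice~\cite{LT} extended this to Lipschitz strip-like domains, and for that purpose introduced the screened Sobolev spaces $\tilde W^{s,p}_{(\sigma)}$. On $\R^n$ these are defined, for $s\in(0,1)$, $1\le p<\infty$, and a lower semicontinuous screening function $\sigma:\R^n\to(0,\infty]$, by the seminorm
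\begin{equation}\label{eq:sobolev}
[f]_{\tilde W^{s,p}_{(\sigma)}}=\Big(\int_{\R^n}\int_{B(x,\sigma(x))}\frac{|f(y)-f(x)|^p}{|y-x|^{n+sp}}\dd y\dd x\Big)^{1/p}.
\end{equation}
They have since appeared in the work of Nguyen and Pausader~\cite{NP} on the Muskat problem and in that of Sereesuchart~\cite{Ser} on traces of fractional spaces.

The structure of these spaces, for $\sigma$ bounded between positive constants, was determined by Stevenson and Tice~\cite{ST}. They placed them in a scale of screened Besov spaces $\tilde B^{s,p}_q$ and characterized this scale in three ways. Their proofs, the only earlier ones known to us, rest on a theory of real interpolation for seminormed spaces, which includes a seminorm-valued integral, a $J$-method, and an equivalence theorem. Our goal is to reach the same characterizations without that theory.

\subsection{Primary results and discussion}

The theorems below are due to Stevenson and Tice, and only the proofs are our contribution. We abbreviate the statements here and give them in full in the body of the paper. Throughout, $s\in(0,1)$ and $1\le p,q\le\infty$. The central result is the sum characterization, \cite[Theorem 3]{ST}.

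\begin{mainthm}[Proved in Theorem~\ref{thm:sum}]\label{main:sum}
We have $\tilde B^{s,p}_q=B^{s,p}_q+\dot W^{1,p}$, with equivalent seminorms.
\end{mainthm}

The second result, \cite[Theorem 2]{ST}, identifies the same space by means of the real interpolation method in which the $K$-functional is integrated only over $(0,1)$.

\begin{mainthm}[Proved in Theorem~\ref{thm:interp}]\label{main:interp}
We have $\tilde B^{s,p}_q=(L^p,\dot W^{1,p})^{(1)}_{s,q}$, with equivalent seminorms.
\end{mainthm}

The third, \cite[Theorem 5]{ST}, is stated in terms of the dyadic frequency localizations $\pi_j$.

\begin{mainthm}[Proved in Corollary~\ref{cor:freq}]\label{main:freq}
If $1<p<\infty$, then every $f\in\tilde B^{s,p}_q$ is a tempered distribution and
\[
[f]_{\tilde B^{s,p}_q}\asymp\Big\|\Big(\sum_{j<0}|2^j\pi_jf|^2\Big)^{1/2}\Big\|_p+\big\|\{2^{sj}\|\pi_jf\|_p\}_{j\ge0}\big\|_{\ell^q}.
\]
Conversely, a tempered distribution for which the right side is finite belongs to $\tilde B^{s,p}_q$ after subtraction of a polynomial.
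\end{mainthm}

The same arguments give the identification of the screened Sobolev spaces, the density criterion, and the interpolation theorem for Riesz potential spaces, which are Theorems 1, 4, and 6 of~\cite{ST}; see Corollaries~\ref{cor:sobolev} and~\ref{cor:density} and Theorem~\ref{thm:freq}. We do not revisit the applications to embeddings and restrictions in \cite[Theorem 7]{ST}.

Our strategy is to reverse the order of~\cite{ST}. The splitting of $f$ into a local average and a remainder, which we use in Section~\ref{sec:sum}, comes from \cite[Section 4.3]{ST}, as does the estimate for differences of the remainder. There the average is taken over a cube, so its derivatives involve individual differences $f(\cdot+e_k)-f$, on which an integral seminorm gives no direct information. The splitting is accordingly analyzed last, after a comparison with the modulus of continuity, the interpolation characterization, and an abstract sum formula. With a smooth kernel, the remainder and the gradient of the average are both integrals of differences over a solid ball. H\"older's inequality bounds them by the screened seminorm, and Theorem~\ref{main:sum} follows immediately.

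In Section~\ref{sec:interp} we apply the same estimate at every radius to get Theorem~\ref{main:interp}. Bounding a $K$-functional by averaging is a classical idea; see~\cite{JS}. We also prove the abstract sum formula of \cite[Section 2.6]{ST} from a single decomposition, although nothing else in the paper depends on it. For Banach couples, identities of this kind go back to Maligranda~\cite{Mal} and Haase~\cite{Haa}.

In Section~\ref{sec:freq} we estimate the $K$-functional by cutting at a dyadic frequency, in the manner of \cite[Chapter 6]{BL}. One computation covers both Theorem~\ref{main:freq} and the Riesz potential spaces, for all $1<p<\infty$ at once. Besides the $J$-method, the paper dispenses with completeness of the seminormed spaces, Hardy's inequalities, the H\"ormander--Mihlin theorem, and the Sobolev embeddings. The two theorems that we quote are stated in Appendix~\ref{app}, and neither is used for Theorems~\ref{main:sum} and~\ref{main:interp}.

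\subsection{Conventions of notation}

All function spaces are over $\R^n$, $n\ge1$, with real or complex scalars, and we never pass to a quotient. We write $\N=\{0,1,2,\dots\}$, $\|\cdot\|_p$ for the $L^p$ norm, $B_t=B(0,t)$, $B_\infty=\R^n$, and $\Delta_hf=f(\cdot+h)-f$. The space $\dot W^{1,p}$ consists of the $v\in L^1_\loc$ with $\nabla v\in L^p$ and has seminorm $\|\nabla v\|_p$. A seminorm is understood to equal $\infty$ outside its space. A sum $X+Y$ has seminorm $[f]_{X+Y}=\inf\{[u]_X+[v]_Y:f=u+v\}$.

The constants implicit in $\lesssim$ and $\asymp$ may depend on $n$, the exponents, $\sigma$, and the fixed cutoff functions. They never depend on the function being estimated, on the variables $t$ and $h$, or on a set of dyadic indices.

\section{Screened Sobolev and screened Besov spaces}\label{sec:sum}

In this section we prove Theorem~\ref{main:sum} and draw two consequences. Fix $s\in(0,1)$ and $1\le p,q\le\infty$.

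\subsection{Definitions and basic estimates}

\begin{defn}[Screened Besov spaces]
For $\sigma\in(0,\infty]$ and $f\in L^1_\loc$ set
\[
D_\sigma(f)=\big\||h|^{-s}\|\Delta_hf\|_p\big\|_{L^q(B_\sigma,\,|h|^{-n}\mathrm{d}h)}.
\]
For $\sigma<\infty$ this is the seminorm of the screened Besov space with radius $\sigma$, which is denoted $\tilde B^{s,p}_q$ when $\sigma=1$. The homogeneous Besov space $\dot B^{s,p}_q$ has seminorm $D_\infty$, and $B^{s,p}_q$ has norm $\|f\|_p+D_\infty(f)$.
\end{defn}

We will often use the elementary bounds
\begin{equation}\label{eq:diff}
\|\Delta_hu\|_p\le2\|u\|_p\quad\text{and}\quad\|\Delta_hv\|_p\le|h|\,\|\nabla v\|_p\qquad\text{for }u\in L^p,\ v\in\dot W^{1,p}.
\end{equation}
For smooth $v$ the second follows from $\Delta_hv=\int_0^1h\cdot\nabla v(\cdot+\tau h)\dd\tau$, and in general from mollification and almost everywhere convergence.

Fix $0\le\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$, and set $A_tf(x)=\int\varphi(y)f(x+ty)\dd y$.

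\begin{lem}[Averaging]\label{lem:avg}
For $f\in L^1_\loc$, $0<t<\infty$, and $h\in\R^n$ we have
\begin{gather}
\|f-A_tf\|_p+t\|\nabla A_tf\|_p\lesssim t^{-n}\int_{B_t}\|\Delta_zf\|_p\dd z\lesssim t^sD_t(f),\label{eq:avg}\\
\|\Delta_h(f-A_tf)\|_p\le2\min\{\|\Delta_hf\|_p,\|f-A_tf\|_p\}.\label{eq:rem}
\end{gather}
\end{lem}
\begin{proof}
Since $\int\varphi=1$ and $\int\nabla\varphi=0$,
\[
A_tf-f=\int\varphi(y)\Delta_{ty}f\dd y\quad\text{and}\quad t\nabla A_tf=-\int\nabla\varphi(y)\Delta_{ty}f\dd y.
\]
Minkowski's integral inequality gives the first bound in~\eqref{eq:avg}. The second is H\"older's inequality for the measure $|z|^{-n}\mathrm{d}z$ on $B_t$, for which $|z|^{n+s}$ has $L^{q'}$ norm $Ct^{n+s}$. Finally, \eqref{eq:rem} follows from~\eqref{eq:diff} and the fact that $A_t$ commutes with $\Delta_h$ and is a contraction on $L^p$.
\end{proof}

\subsection{Sum characterization}

\begin{thm}[Sum characterization of screened spaces]\label{thm:sum}
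Let $0<\sigma<\infty$. For every $f\in L^1_\loc$,
\begin{equation}\label{eq:sum}
D_\sigma(f)\asymp\|f-A_\sigma f\|_{B^{s,p}_q}+\|\nabla A_\sigma f\|_p\asymp[f]_{B^{s,p}_q+\dot W^{1,p}}\asymp[f]_{\dot B^{s,p}_q+\dot W^{1,p}}.
\end{equation}
In particular, all the seminorms $D_\sigma$ with $\sigma<\infty$ are equivalent.
\end{thm}
\begin{proof}
We show that each quantity in~\eqref{eq:sum} controls the next, and that the last controls the first. Set $v=A_\sigma f$ and $u=f-v$. By~\eqref{eq:avg}, $\|u\|_p+\|\nabla v\|_p\lesssim D_\sigma(f)$. Using the first bound in~\eqref{eq:rem} for $|h|<\sigma$ and the second for $|h|\ge\sigma$, we get
\[
D_\infty(u)\le2D_\sigma(f)+2\|u\|_p\,\big\||h|^{-s}\big\|_{L^q(\R^n\setminus B_\sigma,\,|h|^{-n}\mathrm{d}h)}\lesssim D_\sigma(f),
\]
because $s>0$. Thus the first quantity controls the second. By definition, the second dominates the third and the third dominates the fourth. Finally, for any decomposition $f=u+v$ with $u\in\dot B^{s,p}_q$ and $v\in\dot W^{1,p}$, \eqref{eq:diff} gives
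\[
D_\sigma(f)\le D_\infty(u)+\|\nabla v\|_p\,\big\||h|^{1-s}\big\|_{L^q(B_\sigma,\,|h|^{-n}\mathrm{d}h)}\lesssim D_\infty(u)+\|\nabla v\|_p,
\]
because $s<1$.
\end{proof}

\begin{rmk}
The version with cubes in \cite[Section 4.3]{ST} follows. Let $Lf(x)$ be the mean of $f$ over the unit cube centered at $x$. Theorem~\ref{thm:sum} and~\eqref{eq:diff} give $\|\Delta_hf\|_p\lesssim(1+|h|)D_1(f)$ for every $h$. Now $Lf-f$ is the mean of $\Delta_yf$ over $y\in(-\frac12,\frac12)^n$, and $\partial_kLf$ is the mean of $(\Delta_{e_k}f)(\cdot+y)$ over the face $y_k=-\frac12$. Hence $\|f-Lf\|_p+\|\nabla Lf\|_p\lesssim D_1(f)$. Since~\eqref{eq:rem} also holds for $L$, the proof above gives~\eqref{eq:sum} for $\sigma=1$ with $L$ in place of $A_1$.
\end{rmk}

The first corollary returns to the seminorm~\eqref{eq:sobolev}.

\begin{coro}[Screened Sobolev spaces]\label{cor:sobolev}
Let $p<\infty$, and let $\sigma$ be a screening function with $0<\sigma_-\le\sigma\le\sigma_+<\infty$ for constants $\sigma_\pm$. Then $\tilde W^{s,p}_{(\sigma)}=\tilde B^{s,p}_p=B^{s,p}_p+\dot W^{1,p}$, with equivalent seminorms.
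\end{coro}
\begin{proof}
With $q=p$, Tonelli's theorem gives $D_{\sigma_-}(f)\le[f]_{\tilde W^{s,p}_{(\sigma)}}\le D_{\sigma_+}(f)$. Apply Theorem~\ref{thm:sum}.
\end{proof}

The second settles when test functions are dense.

\begin{coro}[Density]\label{cor:density}
Let $p,q<\infty$. Then $C_c^\infty$ is dense in $\tilde B^{s,p}_q$ if and only if $p>1$ or $n\ge2$.
\end{coro}
\begin{proof}
Let $f\in\tilde B^{s,p}_q$. By~\eqref{eq:avg}, $A_tf\in\dot W^{1,p}$ for $t\le1$, and $\|f-A_tf\|_p\to0$ as $t\to0$. By~\eqref{eq:rem} and dominated convergence, $D_1(f-A_tf)\to0$. Thus the embedding $\dot W^{1,p}\hookrightarrow\tilde B^{s,p}_q$ has dense range, and sufficiency follows from Theorem~\ref{thm:HK}.

If $n=p=1$, then~\eqref{eq:avg} shows that $f\mapsto\int_\R(A_1f)'$ is a bounded linear functional on $\tilde B^{s,1}_q$. It vanishes on compactly supported functions, but takes the value $1$ on any smooth function that equals $0$ near $-\infty$ and $1$ near $+\infty$. Such a function lies in $\dot W^{1,1}\subseteq\tilde B^{s,1}_q$, so density fails, as in~\cite{ST}.
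\end{proof}

\section{Truncated interpolation}\label{sec:interp}

We now recall the interpolation method of~\cite{ST} and prove Theorem~\ref{main:interp}.

\subsection{The $K$-method}

\begin{defn}[Truncated interpolation spaces]
Let $(X_0,[\cdot]_0)$ and $(X_1,[\cdot]_1)$ be seminormed subspaces of a common vector space, and let $\alpha\in(0,1)$, $1\le q\le\infty$, and $\sigma\in(0,\infty]$. Set
\[
\K(t,x)=\inf\{[u]_0+t[v]_1:x=u+v\}\quad\text{and}\quad[x]^{(\sigma)}_{\alpha,q}=\|t^{-\alpha}\K(t,x)\|_{L^q((0,\sigma),\,\mathrm{d}t/t)}.
\]
The space $(X_0,X_1)^{(\sigma)}_{\alpha,q}$ consists of the $x$ for which this seminorm is finite.
\end{defn}

Let $\sigma<\infty$, and let $\{t_k\}_{k\in\N}$ be a geometric sequence that decreases to zero with ratio $\rho$. Since $\K(t,x)\le\max\{1,t/\tau\}\K(\tau,x)$, we have $\K(t,x)\asymp\K(t_k,x)$ for $\sigma\rho^{k+1}\le t<\sigma\rho^k$. Therefore
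\begin{equation}\label{eq:discrete}
\K(1,x)\lesssim[x]^{(\sigma)}_{\alpha,q}\asymp\big\|\{t_k^{-\alpha}\K(t_k,x)\}_{k\in\N}\big\|_{\ell^q},
\end{equation}
with constants that also depend on $t_0$ and $\rho$. Together with $\K(t,x)\le t[x]_1$, this gives
\[
X_1\hookrightarrow(X_0,X_1)^{(\sigma)}_{\alpha,q}\hookrightarrow X_0+X_1.
\]
If a linear map $T:X_0+X_1\to Y_0+Y_1$ sends $X_i$ to $Y_i$ with bound $M$ for $i=0,1$, then $\K(t,Tx)\le M\K(t,x)$, so $T$ has bound $M$ between the truncated spaces. The construction is thus an interpolation method.

\subsection{Interpolation characterization}

\begin{thm}[Interpolation characterization of screened spaces]\label{thm:interp}
Let $s\in(0,1)$, $1\le p,q\le\infty$, and $\sigma\in(0,\infty]$. For the couple $(L^p,\dot W^{1,p})$ and every $f\in L^1_\loc$ we have $D_\sigma(f)\asymp[f]^{(\sigma)}_{s,q}$.
\end{thm}
\begin{proof}
By~\eqref{eq:diff} and~\eqref{eq:avg},
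\begin{equation}\label{eq:K}
\|\Delta_hf\|_p\le2\K(|h|,f)\quad\text{and}\quad\K(t,f)\lesssim t^{-n}\int_{B_t}\|\Delta_zf\|_p\dd z.
\end{equation}
The first bound, in polar coordinates, gives $D_\sigma(f)\lesssim[f]^{(\sigma)}_{s,q}$. If $q=\infty$, the converse is contained in~\eqref{eq:avg}. If $q<\infty$, Jensen's inequality and Tonelli's theorem give
\[
\int_0^\sigma\big(t^{-s}\K(t,f)\big)^q\,\frac{\mathrm{d}t}{t}\lesssim\int_{B_\sigma}\|\Delta_zf\|_p^q\int_{|z|}^\infty t^{-n-sq-1}\dd t\dd z=\frac{D_\sigma(f)^q}{n+sq}.\qedhere
\]
\end{proof}

The bounds~\eqref{eq:K} also show that $\K(t,f)\asymp\sup_{|h|\le t}\|\Delta_hf\|_p$. Hence the Besov spaces defined in~\cite{ST} through the modulus of continuity agree with ours.

\subsection{Sum characterization of the truncated method}

The proof of Theorem~\ref{thm:sum} has the following abstract counterpart.

\begin{prop}[Abstract sum formula]
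For any couple as above and any $\sigma<\infty$ we have $(X_0,X_1)^{(\sigma)}_{\alpha,q}=(X_0,X_1)^{(\infty)}_{\alpha,q}+X_1$, with equivalent seminorms.
\end{prop}
\begin{proof}
Both summands embed in the left side. Conversely, given $x$ in the left side and $\varepsilon>0$, choose $x=u+v$ with $[u]_0+[v]_1\le\K(1,x)+\varepsilon$. Use $\K(t,u)\le\K(t,x)+t[v]_1$ for $t<\sigma$ and $\K(t,u)\le[u]_0$ for $t\ge\sigma$. With~\eqref{eq:discrete} this gives
\[
[u]^{(\infty)}_{\alpha,q}+[v]_1\lesssim[x]^{(\sigma)}_{\alpha,q}+[u]_0+[v]_1\lesssim[x]^{(\sigma)}_{\alpha,q}+\varepsilon.\qedhere
\]
\end{proof}

\section{Frequency space characterizations}\label{sec:freq}

In this section $1<p<\infty$. We prove Theorem~\ref{main:freq} together with its analogue for Riesz potential spaces.

\subsection{Dyadic localization}

We write $m(D)$ for the Fourier multiplier with symbol $m$. For $\theta\in C_c^\infty$ we set $\theta_j(\xi)=\theta(2^{-j}\xi)$; by Young's inequality the operators $\theta_j(D)$, $j\in\Z$, are uniformly bounded on $L^p$. Fix a real radial $\psi\in C_c^\infty$, supported in $\{\frac12\le|\xi|\le2\}$, with $\sum_{j\in\Z}\psi_j=1$ away from the origin. On the space $\mathscr S'$ of tempered distributions define
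\[
\pi_j=\psi_j(D)\quad\text{and}\quad\Pi_N=\sum_{|j|\le N}\pi_j.
\]
These operators preserve real-valuedness. The function $\chi=1-\sum_{j\ge1}\psi_j$ belongs to $C_c^\infty$ and equals $1$ near the origin. Since $\Pi_N=\chi_N(D)-\chi_{-N-1}(D)$, the $\Pi_N$ are uniformly bounded on $L^p$.

Let $J\subsetneq\Z$ be an interval. If $J$ is bounded below, we set $\pi_Jf=\sum_{j\in J}\pi_jf$, which converges in $\mathscr S'$ because $\chi_N(D)f\to f$. Otherwise we set $\pi_Jf=f-\pi_{\Z\setminus J}f$. In both cases $\pi_Jf$ has Fourier transform $\sum_{j\in J}\psi_j\hat f$ away from the origin.

For $c\in\R$ and $J\subseteq\Z$ we define the square function seminorm $G^c_J$, which satisfies two trivial bounds:
\begin{equation}\label{eq:G}
\sup_{j\in J}2^{cj}\|\pi_jf\|_p\le G^c_J(f):=\Big\|\Big(\sum_{j\in J}|2^{cj}\pi_jf|^2\Big)^{1/2}\Big\|_p\le\sum_{j\in J}2^{cj}\|\pi_jf\|_p.
\end{equation}

\subsection{Homogeneous Sobolev and Riesz potential spaces}

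\begin{defn}[Spaces of order $c$]
The Riesz potential space $\dot H^{c,p}$ consists of the $f\in\mathscr S'$ for which $\{|D|^c\Pi_Nf\}_{N\in\N}$ is a convergent sequence in $L^p$. Its seminorm is the $L^p$ norm of the limit. By a space of order $c$ with symbol $m$ we mean one of
\[
L^p\ \ (c=0,\ m=1),\qquad\dot W^{1,p}\ \ (c=1,\ m=i\xi),\qquad\dot H^{c,p}\ \ (m=|\xi|^c).
\]
\end{defn}

In each case $m$ is smooth, nowhere zero, and homogeneous of degree $c$ away from the origin. This lets us treat the three spaces together in the next lemma, a form of their classical Littlewood--Paley description (compare \cite[Section 1.3]{Gra2}).

\begin{lem}[Analysis and synthesis]\label{lem:LP}
Let $X$ be a space of order $c$. The following hold.
\begin{enumerate}
\item $X\subseteq\mathscr S'$, and $G^c_\Z(f)\lesssim[f]_X$ for $f\in X$.
\item If $J\subsetneq\Z$ is an interval and $f\in\mathscr S'$ satisfies $G^c_J(f)<\infty$, then there is a polynomial $Q$ with $[\pi_Jf-Q]_X\lesssim G^c_J(f)$. We may take $Q=0$ if $J$ is bounded below or $X=\dot H^{c,p}$.
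\end{enumerate}
\end{lem}
\begin{proof}
If $v\in\dot W^{1,p}$, then $v-A_1v\in L^p$ by~\eqref{eq:diff} and~\eqref{eq:avg}, and $\nabla A_1v=A_1\nabla v$ is bounded by H\"older's inequality. So $v$ is an $L^p$ function plus a Lipschitz function, and is therefore tempered.

Now let $f\in X$, and let $g$ be $f$, $\nabla f$, or $\lim_N|D|^c\Pi_Nf$ in the three respective cases. Then $\|g\|_p=[f]_X$, and $\hat g=m\hat f$ away from the origin. With $\theta=\psi\,\overline m/|m|^2$, homogeneity gives $2^{cj}\pi_jf=\theta_j(D)\cdot g$. The first item follows from~\eqref{eq:LP}, applied to each component.

For the second item, let $\eta\in C_c^\infty(\R^n\setminus\{0\})$ agree with $m$ on the support of $\psi$. Then $m(D)\pi_jf=\eta_j(D)(2^{cj}\pi_jf)$, so~\eqref{eq:LPdual} gives
\[
\Big\|\sum_{j\in E}m(D)\pi_jf\Big\|_p\lesssim G^c_E(f)\quad\text{for every finite }E\subseteq J.
\]
By dominated convergence, $G^c_{\{j\in J:|j|>N\}}(f)\to0$ as $N\to\infty$. Hence $g=\sum_{j\in J}m(D)\pi_jf$ converges in $L^p$, $\|g\|_p\lesssim G^c_J(f)$, and $\hat g=m\,\widehat{\pi_Jf}$ away from the origin.

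If $X=\dot H^{c,p}$, then $|D|^c\Pi_N\pi_Jf=\Pi_Ng$. This tends to $g$ in $L^p$, because the $\Pi_N$ are uniformly bounded and each partial sum of $g$ is fixed by $\Pi_N$ for large $N$. Thus $[\pi_Jf]_X=\|g\|_p$.

In the other two cases $m(D)$ is the identity or the gradient. The Fourier transform of $P=m(D)\pi_Jf-g$ is supported at the origin, so $P$ is a polynomial. If $J$ is bounded below, this transform also vanishes near the origin, so $P=0$. For $X=L^p$ take $Q=P$. For $X=\dot W^{1,p}$ the field $P$ is curl free, since $g$ is a limit of gradients, and we take the polynomial $Q$ with $\nabla Q=P$ and $Q(0)=0$. Here $\pi_Jf$ is locally integrable: it is smooth if $J$ is bounded above, and otherwise it lies in $L^p$ because $\|\pi_jf\|_p\le2^{-j}G^1_J(f)$ for $j\in J$. In both cases $[\pi_Jf-Q]_X=\|g\|_p$.
\end{proof}

\subsection{The truncated spaces in frequency}

\begin{thm}[Frequency characterization of truncated spaces]\label{thm:freq}
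Let $(X_0,X_1)$ be either $(L^p,\dot W^{1,p})$, with $(a,b)=(0,1)$, or $(\dot H^{a,p},\dot H^{b,p})$, with $a\ne b$. Let $\alpha\in(0,1)$, $1\le q\le\infty$, $0<\sigma<\infty$, and $c=(1-\alpha)a+\alpha b$. Set $I=\N$ if $a<b$ and $I=\Z\setminus\N$ if $a>b$. With $J=\Z\setminus I$, define
\[
F(f)=G^b_J(f)+\big\|\{2^{cj}\|\pi_jf\|_p\}_{j\in I}\big\|_{\ell^q}\quad\text{for }f\in\mathscr S'.
\]
The following hold.
\begin{enumerate}
\item $F(f)\lesssim[f]^{(\sigma)}_{\alpha,q}$.
\item If $F(f)<\infty$, then there is a polynomial $Q$ with $[f-Q]^{(\sigma)}_{\alpha,q}\lesssim F(f)$. For the Riesz potential spaces we may take $Q=0$, so that $F$ is an equivalent seminorm and is finite exactly on $(\dot H^{a,p},\dot H^{b,p})^{(\sigma)}_{\alpha,q}$.
\end{enumerate}
\end{thm}
\begin{proof}
Set $t_j=2^{(a-b)j}$ and $d_j=2^{aj}\|\pi_jf\|_p$, so that
\[
2^{bj}\|\pi_jf\|_p=t_j^{-1}d_j\quad\text{and}\quad2^{cj}\|\pi_jf\|_p=t_j^{-\alpha}d_j.
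\]
The numbers $t_j$ with $j\in I$ form a geometric sequence tending to zero, so~\eqref{eq:discrete} applies to them. Also $\sum_{j\in J}t_j^{-1}<\infty$.

For the first item, let $f=u+v$ with $u\in X_0$ and $v\in X_1$. By~\eqref{eq:G} and Lemma~\ref{lem:LP}(1),
\[
d_j\lesssim[u]_0+t_j[v]_1\quad\text{and}\quad G^b_J(f)\le\sum_{j\in J}t_j^{-1}2^{aj}\|\pi_ju\|_p+G^b_\Z(v)\lesssim[u]_0+[v]_1.
\]
Hence $d_j\lesssim\K(t_j,f)$ and $G^b_J(f)\lesssim\K(1,f)$, and we conclude by~\eqref{eq:discrete}.

For the second item, Lemma~\ref{lem:LP}(2) provides $Q$ with $[\pi_Jf-Q]_1\lesssim F(f)$. Given $k\in I$, split $I$ into the half-line $I'=\{j\in I:t_j\le t_k\}$ and the finite interval $I''=I\setminus I'$. Then
\[
f-Q=\pi_{I'}f+\big(\pi_{I''}f+\pi_Jf-Q\big).
\]
By Lemma~\ref{lem:LP}(2) and~\eqref{eq:G},
\[
[\pi_{I'}f]_0\lesssim\sum_{j\in I'}d_j\quad\text{and}\quad[\pi_{I''}f]_1\lesssim\sum_{j\in I''}t_j^{-1}d_j.
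\]
These sums are finite because $d_j\le t_j^\alpha F(f)$ on $I$. No further polynomials appear, because for the couple $(L^p,\dot W^{1,p})$ both intervals are bounded below. Since $t_k/t_j=t_{k-j}$, we obtain
\[
t_k^{-\alpha}\K(t_k,f-Q)\lesssim t_k^{1-\alpha}F(f)+\sum_{j\in I}w_{k-j}\,t_j^{-\alpha}d_j,\quad\text{where }w_i=\min\{t_i^{-\alpha},t_i^{1-\alpha}\}.
\]
As $w\in\ell^1(\Z)$, Young's inequality bounds the $\ell^q(I)$ norm of the right side by a constant times $F(f)$. We again conclude by~\eqref{eq:discrete}.
\end{proof}

Combining this with Theorem~\ref{thm:interp} yields the full form of Theorem~\ref{main:freq}.

\begin{coro}[Frequency characterization of screened spaces]\label{cor:freq}
Let $s\in(0,1)$ and $1\le q\le\infty$, and set $F(f)=G^1_{\Z\setminus\N}(f)+\|\{2^{sj}\|\pi_jf\|_p\}_{j\in\N}\|_{\ell^q}$. The following hold.
\begin{enumerate}
\item If $f\in\tilde B^{s,p}_q$, then $f\in\mathscr S'$ and $D_1(f)\asymp F(f)$.
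\item If $f\in\mathscr S'$ and $F(f)<\infty$, then $f$ is locally integrable, and there is a polynomial $Q$, unique up to an additive constant, such that $f-Q\in\tilde B^{s,p}_q$. Moreover, $D_1(f-Q)\lesssim F(f)$.
\end{enumerate}
\end{coro}
\begin{proof}
Apply Theorems~\ref{thm:interp} and~\ref{thm:freq} to the couple $(L^p,\dot W^{1,p})$ with $\alpha=s$. They give $\tilde B^{s,p}_q\subseteq L^p+\dot W^{1,p}\subseteq\mathscr S'$, the bound $F(f)\lesssim D_1(f)$, and the second item apart from uniqueness. If a polynomial $P$ lies in $\tilde B^{s,p}_q$, then for almost every $h\in B_1$ the polynomial $\Delta_hP$ lies in $L^p$ and so vanishes. Hence $P$ is constant. This proves uniqueness. It also shows that $Q$ is constant when $f\in\tilde B^{s,p}_q$, in which case $D_1(f)=D_1(f-Q)\lesssim F(f)$.
\end{proof}

\appendix

\section{Facts from analysis}\label{app}

The following inequality is used only in Lemma~\ref{lem:LP}.

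\begin{thm}[Littlewood--Paley inequality]
Let $1<p<\infty$ and $\theta\in C_c^\infty(\R^n\setminus\{0\};\mathbb C)$. For all $g,g_j\in L^p$ and all finite $E\subset\Z$, with constants depending only on $n$, $p$, and $\theta$,
\begin{gather}
\Big\|\Big(\sum_{j\in\Z}|\theta_j(D)g|^2\Big)^{1/2}\Big\|_p\lesssim\|g\|_p,\label{eq:LP}\\
\Big\|\sum_{j\in E}\theta_j(D)g_j\Big\|_p\lesssim\Big\|\Big(\sum_{j\in E}|g_j|^2\Big)^{1/2}\Big\|_p.\label{eq:LPdual}
\end{gather}
\end{thm}
\begin{proof}
For~\eqref{eq:LP} see \cite[Theorem 6.1.2]{Gra1}. For~\eqref{eq:LPdual}, pair the sum with $w\in L^{p'}$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\Big|\sum_{j\in E}\int g_j\,\overline{\overline\theta_j(D)w}\Big|\le\Big\|\Big(\sum_{j\in E}|g_j|^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum_{j\in E}|\overline\theta_j(D)w|^2\Big)^{1/2}\Big\|_{p'},
\]
and the last factor is $\lesssim\|w\|_{p'}$ by~\eqref{eq:LP}.
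\end{proof}

The following density result is used only in Corollary~\ref{cor:density}.

\begin{thm}[{\cite[Theorem 4]{HK}}]\label{thm:HK}
Let $1\le p<\infty$, and suppose that $p>1$ or $n\ge2$. For every $v\in\dot W^{1,p}$ there are $v_k\in C_c^\infty$ with $\|\nabla(v-v_k)\|_p\to0$.
\end{thm}

\begin{thebibliography}{Gra14b}

\bibitem[BL76]{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Grundlehren Math. Wiss. 223, Springer, 1976.

\bibitem[Gra14a]{Gra1} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Grad. Texts in Math. 249, Springer, 2014.

\bibitem[Gra14b]{Gra2} L. Grafakos, \emph{Modern Fourier Analysis}, 3rd ed., Grad. Texts in Math. 250, Springer, 2014.

\bibitem[Haa06]{Haa} M. Haase, Identification of some real interpolation spaces, \emph{Proc. Amer. Math. Soc.} 134 (2006), 2349--2358.

\bibitem[HK95]{HK} P. Haj{\l}asz and A. Ka{\l}amajska, Polynomial asymptotics and approximation of Sobolev functions, \emph{Studia Math.} 113 (1995), 55--64.

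\bibitem[JS77]{JS} H. Johnen and K. Scherer, On the equivalence of the $K$-functional and moduli of continuity and some applications, in \emph{Constructive Theory of Functions of Several Variables}, Lecture Notes in Math. 571, Springer, 1977, 119--140.

\bibitem[LT19]{LT} G. Leoni and I. Tice, Traces for homogeneous Sobolev spaces in infinite strip-like domains, \emph{J. Funct. Anal.} 277 (2019), 2288--2380.

\bibitem[Mal86]{Mal} L. Maligranda, Interpolation between sum and intersection of Banach spaces, \emph{J. Approx. Theory} 47 (1986), 42--53.

\bibitem[NP20]{NP} H. Q. Nguyen and B. Pausader, A paradifferential approach for well-posedness of the Muskat problem, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 35--100.

\bibitem[Ser22]{Ser} K. Sereesuchart, Trace of homogeneous fractional Sobolev spaces on strip-like domains, arXiv:2211.16308, 2022.

\bibitem[ST20]{ST} N. Stevenson and I. Tice, A truncated real interpolation method and characterizations of screened Sobolev spaces, \emph{Commun. Pure Appl. Anal.} 19 (2020). Our references follow the numbering of arXiv:2003.12518.

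\bibitem[Str16]{Str} R. S. Strichartz, ``Graph paper'' trace characterizations of functions of finite energy, \emph{J. Anal. Math.} 128 (2016), 239--260.

\end{thebibliography}

\end{document}
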